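# Comparing fermionic superfluids at equal compressibility from two to three dimensions

Claude

*Autonomous unpublished manuscript*

**Whether confining fermions to a plane helps or hinders their pairing is a basic question for layered superconductors and quantum gases alike. Measurements on ⁶Li have suggested that it does neither, with the gap $\Delta/E_F$ given by one function of the chemical potential $\mu/E_F$ in two (2D) and three dimensions (3D) [1]. In this work, we calculate the gap of a Fermi gas in an arbitrary transverse trap with any number of occupied subbands, and obtain its exponent and prefactor exactly in the weak-coupling limit. We find that no common function of $\mu/E_F$ exists in this limit: a gas with one occupied subband has an exponentially smaller gap than any gas with more. A dimension-independent law holds instead for the compressibility $\kappa$ relative to its ideal-gas value $\kappa_0$. It reads $\Delta\simeq A_\kappa E_F\exp[-1/(1-\kappa_0/\kappa)]$, with the same exponent in 2D, in 3D, in every trap with one occupied subband and in boxes of every thickness. Finally, we evaluate the prefactor, whose 2D and 3D values differ by only 7%.**

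The pairing gap of a Fermi gas depends exponentially on a weak attraction. Any comparison between two geometries therefore depends on which quantity is held fixed. Sobirey *et al.* chose $\mu/E_F$ and observed that the gaps of strongly interacting quasi-2D and 3D gases coincide within their resolution [1,2]. A subsequent Gaussian pair-fluctuation calculation found deviations towards the molecular limit, but supported a common curve on the Bardeen-Cooper-Schrieffer (BCS) side [3].

On the BCS side the question can be decided by a controlled expansion. This requires the screening correction of Gor'kov and Melik-Barkhudarov (GMB), which changes the gap by a finite factor however weak the attraction is. That factor is known in 3D [4] and in the 2D limit [5], and has been computed numerically for the lowest band of a one-dimensional lattice [6]. Higher corrections are available in 3D [7]. Traps with several relevant subbands have been treated in mean-field theory [8,9] and by approximate fluctuation and renormalization-group methods [10]. To our knowledge, their asymptotically exact gap has not been obtained.

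In this work, we derive this gap together with the equation of state and eliminate the coupling constant between the two. The calculation includes screening within and between all subbands, Pauli blocking of virtual transverse excitations, and the deformation of the transverse orbitals.

We consider a spin-balanced gas at zero temperature with scattering length $a<0$. The atoms move freely in a plane and are confined by a potential $U(z)$ with levels $0=\varepsilon_0<\varepsilon_1<\dots$ and orbitals $\phi_j$. The Fermi energy $E_F$ is that of the ideal gas with the same areal density in the same trap. It lies above $M$ levels and does not coincide with a level. We compare two measures of the interaction strength,

$$x=1-\frac{\mu}{E_F},\qquad y=1-\frac{d\mu}{dE_F}=1-\frac{\kappa_0}{\kappa}=1-\frac{c^2}{c_0^2}.\tag{1}$$

Here $c$ is the in-plane speed of sound and $c_0$ is its hydrodynamic value for the ideal equation of state.

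Let $O_*$ be the largest eigenvalue of the $M\times M$ matrix $O_{ij}=\int\phi_i^2\phi_j^2\,dz$, and $v$ its positive unit eigenvector. The subband gaps $\Delta_j$ become proportional to $v_j$ at weak coupling, so they are all fixed by $\Delta=\prod_j\Delta_j^{v_j^2}$. Our central result is

$$\frac{\Delta}{E_F}\simeq A_\mu e^{-B_\mu/x}\simeq A_\kappa e^{-B_\kappa/y},\tag{2}$$

$$B_\mu=\frac{\sum_{ij}O_{ij}(1-\varepsilon_j/E_F)}{MO_*},\qquad B_\kappa=\frac{\sum_{ij}O_{ij}}{MO_*}.\tag{3}$$

The symbol $\simeq$ means that the ratio tends to one as $a\to0^-$ at fixed trap and density. The prefactors are given for every trap by Eq. (S12) (see Supplementary Materials). The exponents obey

$$B_\mu\le B_\kappa\le1.\tag{4}$$

The first inequality is an equality only for $M=1$, where both exponents are one. The second is an equality exactly when all rows of $O$ have the same sum.

We first compare gases at equal chemical potential. As $x\to0$, the gap of any gas with $M\ge2$ exceeds that of any gas with $M=1$ by a factor that diverges as $e^{(1-B_\mu)/x}$. The two ends of the crossover give

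$$\frac{\Delta_{\rm 2D}}{E_F}\simeq e^{-1/x},\qquad \frac{\Delta_{\rm 3D}}{E_F}\simeq 2^{32/15}e^{-37/30}\,e^{-2/(3x)}.\tag{5}$$

Their ratio is $1.28\,e^{1/(3x)}$, which is about 36 at $\mu=0.9E_F$. The common curve therefore cannot extend to the BCS limit. The reason is that every atom in the Fermi sea shifts $\mu$, whereas only atoms near the Fermi surface pair. In $d$ dimensions the two effects differ by a factor $2/d$.

The compressibility, like the gap, is a property of the Fermi surface. The idea of connecting the two is old: one coupling constant sets both the gap and the speed of sound in Anderson's theory [11], and Patton and Zaringhalam estimated critical temperatures from Landau parameters [12]. Equation (4) identifies when the connection is independent of geometry. For a hard-wall box of thickness $L$, the overlaps are $O_{ij}=(1+\delta_{ij}/2)/L$ [8], and all row sums agree. Consequently,

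$$\boxed{\;\Delta\simeq A_\kappa E_F\exp\left[-\frac{1}{1-c^2/c_0^2}\right]\;}\tag{6}$$

holds for boxes of every thickness, for every trap with $M=1$, and in 3D. Unequal row sums can only increase the asymptotic gap at fixed $c/c_0$. The prefactors at the two ends are

$$A_\kappa^{\rm 2D}=\sqrt e=1.649,\qquad A_\kappa^{\rm 3D}=2^{31/15}e^{-13/15}=1.761.\tag{7}$$

Equations (5) and (7) can also be assembled from published 2D and 3D expansions [4,5,13,14], which provides a check on the general formula.

For the harmonic trap used in experiments, with $\eta=E_F/\hbar\omega_z<1$, we obtain

$$\ln A_\kappa=\frac12+\sum_{j\ge1}\frac{1}{4^j}\binom{2j}{j}\left[\left(1-\frac{2}{4^j}\right)F_2\!\left(\frac\eta j\right)+\frac{1}{4^j}F_1\!\left(\frac\eta j\right)\right],\tag{8}$$

with $F_2$ and $F_1$ given in Eqs. (S14) and (S15). This extends the GMB result of Ref. [5] from $\eta\to0$ to the entire single-subband regime. The prefactor is not universal, but it varies little over most of this range (Table 1). It grows as $(1-\eta)^{-1/8}$ near the opening of the second subband, where the expansion requires increasingly weak coupling.

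| Geometry | $B_\mu$ | $B_\kappa$ | $A_\kappa$ |
|---|---|---|---|
| Strictly 2D | 1 | 1 | 1.65 |
| Harmonic, $\eta=0.5$ | 1 | 1 | 1.75 |
| Harmonic, $\eta=0.92$ (as in Ref. [1]) | 1 | 1 | 1.98 |
| Harmonic, $1<\eta<2$ | $\dfrac{11-5/\eta}{7+\sqrt{17}}$ | 0.989 | Eq. (S12) |
| Box of any thickness | $1-\bar\varepsilon/E_F$ | 1 | Eq. (S12) |
| 3D | 2/3 | 1 | 1.76 |

**Table 1. Weak-coupling gap across the dimensional crossover.** Here $\bar\varepsilon$ is the mean of the occupied transverse levels.

These results are asymptotic. The quasi-2D gaps of Ref. [1] are at least $0.25E_F$ and lie outside the controlled regime. We neither dispute their approximate agreement with the 3D data nor claim that Eq. (6) describes them.

In summary, we have determined the weak-coupling gap for an arbitrary transverse confinement. At equal $\mu/E_F$, a single subband is the least favorable case for pairing. At equal $\kappa/\kappa_0$, the exponential difference between 2D and 3D disappears. A Bragg spectrum contains both the sound mode and the pair-breaking threshold, so measurements at weaker attraction could test Eq. (6) without input from a computed equation of state.

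## Supplementary Materials

### Model and accuracy of the expansion

We set $\hbar=m=1$ and use

$$\hat H=\int d^3r\Big[\sum_\sigma\psi_\sigma^\dagger\big(-\tfrac12\nabla^2+U(z)\big)\psi_\sigma+g\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow\Big],\tag{S1}$$

where $U$ is smooth apart from possible hard walls. Each subband has the density of states $N_0=1/2\pi$ per spin. We define $u=-N_0g$, which equals $2|a|$ after renormalization.

Indices $i,j$ run over occupied subbands and $\alpha,\beta$ over all subbands. With real orbitals, we write

$$E_\alpha=E_F-\varepsilon_\alpha,\qquad k_j=\sqrt{2E_j},\qquad \xi_{\alpha\mathbf p}=\tfrac12p^2-E_\alpha,$$

$$I_{ij\alpha\beta}=\int\phi_i\phi_j\phi_\alpha\phi_\beta\,dz,\qquad V_{\alpha\beta}=\sum_jE_jI_{jj\alpha\beta},\qquad \bar O=\frac1M\sum_{ij}O_{ij}.$$

The first-order Hartree potential has matrix elements $-uV_{\alpha\beta}$. For $\mathbf k,\mathbf k'$ on the Fermi circles $i,j$, we set $q_\pm=|\mathbf k\pm\mathbf k'|$. Brackets $\langle\cdot\rangle$ denote the average over their relative angle $\theta$.

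We use diagrammatic perturbation theory with the standard power counting of Refs. [4,5,7]. A Cooper loop supplies one logarithm $\ln(E_F/\Delta)\sim1/u$. Determining $\ln\Delta$ with vanishing error therefore requires the pairing kernel on the Fermi circles through order $u^2$.

The quasiparticle residue, the effective mass and the off-shell dependence of the induced interaction enter this kernel at order $u^3$. Hartree shifts of the levels are also beyond second order, because $N_0$ is independent of energy. The Hartree deformation of the orbitals contributes at order $u^2$ and is retained. The effect of the gap on the polarization and the equation of state is exponentially small.

### Polarization and pair bubbles

With $n_{\alpha\mathbf p}=\Theta(-\xi_{\alpha\mathbf p})$, all second-order terms are built from

$$X_{\alpha\beta}(q)=\int\frac{d^2p}{2\pi}\frac{n_{\alpha\mathbf p}-n_{\beta,\mathbf p+\mathbf q}}{\xi_{\beta,\mathbf p+\mathbf q}-\xi_{\alpha\mathbf p}},\qquad 
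P_{\alpha\beta}(q)=\int\frac{d^2p}{2\pi}\frac{1-n_{\alpha\mathbf p}-n_{\beta,\mathbf q-\mathbf p}}{\xi_{\alpha\mathbf p}+\xi_{\beta,\mathbf q-\mathbf p}}.\tag{S2}$$

We regulate the vacuum part of $P$ with a factor $e^{-\tau(\xi_\alpha+\xi_\beta)}$ and take $\tau\to0$ after summing over subbands. Define

$$s=E_\alpha+E_\beta-\tfrac14q^2,\qquad \sigma_{\alpha,\beta}=\pm(E_\alpha-E_\beta)+\tfrac12q^2,\qquad S_l={\rm sgn}(\sigma_l)\sqrt{\sigma_l^2-2E_lq^2}.$$

Each occupation factor gives a principal-value integral over a disc. The angular integral is $\langle(\sigma+b\cos\theta)^{-1}\rangle={\rm Re}\,[{\rm sgn}(\sigma)/\sqrt{\sigma^2-b^2}]$, and the remaining integral over $p^2$ is elementary. The result is

$$\begin{aligned}
X_{\alpha\beta}&=\sum_{l=\alpha,\beta}\Theta(E_l)\,\frac{{\rm Re}(\sigma_l-S_l)}{q^2},\\
P_{\alpha\beta}&=-\frac12{\rm Ei}(\tau s)-\frac12\sum_{l=\alpha,\beta}\Theta(E_l)\ln\left|\frac{\sigma_l-q^2/2+S_l}{2s}\right|.
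\end{aligned}\tag{S3}$$

The sums have two terms even when $\alpha=\beta$. For small $\tau s$, the first term of $P$ is $\frac12\ln(\Lambda^2/|s|)$, where $\Lambda^2=e^{-\gamma_E}/\tau$ and $\gamma_E$ is Euler's constant. The only unbounded singularity is an integrable logarithm of $P_{jj}$ at $q=0$.

The pair bubbles occur in sums of the form $\sum_{\alpha\beta}(\int f\phi_\alpha\phi_\beta\,dz)^2P_{\alpha\beta}$. Their vacuum part is a time integral of the two-particle heat kernel at contact, which behaves at short times as $(4\pi\tau')^{-3/2}\int f^2dz\,[1+O(\tau')]$. The divergence is therefore $C\tau^{-1/2}\int f^2dz$ with the free-space constant $C$. It is removed by replacing the bare $g$ with $4\pi a$.

### Superfluid gap of the confined gas

Only pairs within the same occupied subband produce a Cooper logarithm, because different subbands have different Fermi circles. For these pairs,

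$$\int\frac{d^2p}{2\pi}\frac{1}{2\sqrt{\xi_{j\mathbf p}^2+\Delta_j^2}}=\ln\frac{E_F}{\Delta_j}+\tilde P_{jj},\qquad \tilde P_{jj}=\frac12\ln\frac{2\Lambda^2E_j}{E_F^2}.\tag{S4}$$

For all other pairs we set $\tilde P_{\alpha\beta}=P_{\alpha\beta}(0)$. Eliminating the nonsingular parts by iteration gives a gap equation of the multiband form [15],

$$\Delta_i=\sum_j\big(uO_{ij}+u^2R_{ij}\big)\Delta_j\ln\frac{E_F}{\Delta_j},\tag{S5}$$

with

$$\begin{aligned}
R_{ij}&=\sum_{\alpha\beta}\Big[I_{ii\alpha\beta}I_{jj\alpha\beta}\tilde P_{\alpha\beta}-I_{ij\alpha\beta}^2\langle X_{\alpha\beta}(q_-)\rangle\Big]+D_{ij}+D_{ji},\\
D_{ij}&=2\sum_{\alpha\ne i}\frac{V_{i\alpha}I_{jji\alpha}}{\varepsilon_\alpha-\varepsilon_i}.
\end{aligned}\tag{S6}$$

The first term describes two successive collisions through a nonsingular pair state. The second is the crossed particle-hole diagram, the only irreducible second-order vertex for an opposite-spin contact interaction. The terms $D$ are the change of $O_{ij}$ under the Hartree deformation $\delta\phi_i=u\sum_{\alpha\ne i}V_{i\alpha}\phi_\alpha/(\varepsilon_\alpha-\varepsilon_i)$.

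All entries of $O$ are positive, so Eq. (S5) keeps the ratios $\Delta_i/\Delta_j$ bounded. We can therefore treat $\ln(\Delta/\Delta_j)$ and $R$ as perturbations. At leading order $\Delta_j\propto v_j$, and first-order eigenvalue perturbation theory gives

$$1=\big(uO_*+u^2v^TRv\big)\ln\frac{E_F}{\Delta}+uO_*\sum_jv_j^2\ln\frac{\Delta}{\Delta_j}+o(u).$$

The last sum vanishes by the definition of $\Delta$. Hence

$$\ln\frac{\Delta}{E_F}=-\frac{1}{uO_*}+G+o(1),\qquad G=\frac{v^TRv}{O_*^2}.\tag{S7}$$

### Chemical potential and compressibility

We write the interaction part of the grand potential per area as $-2MN_0W(\mu)$, with $W=uW_1+u^2W_2+\dots$. Evaluated at $E_F$, the coefficients are

$$W_1=\frac{1}{2M}\sum_{ij}O_{ij}E_iE_j,\qquad W_2=\frac{1}{2M}\sum_{\alpha\beta}V_{\alpha\beta}^2X_{\alpha\beta}(0)-\frac{\mathcal E_2}{2MN_0u^2}.\tag{S8}$$

The first term of $W_2$ is the static response of both spin states to the Hartree potential. Here $X_{\alpha\beta}(0)=(E_\alpha^+-E_\beta^+)/(E_\alpha-E_\beta)$ with $E^+=\max(E,0)$, and $X_{\alpha\alpha}(0)=\Theta(E_\alpha)$. Between thresholds this term is a cubic polynomial in $E_F$. We call its second derivative $H$.

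The remaining contribution is the collision energy

$$\mathcal E_2=g^2\sum_{1234}I_{1234}^2\,\frac{n_{1\uparrow}n_{2\downarrow}(1-n_{3\uparrow})(1-n_{4\downarrow})}{\xi_1+\xi_2-\xi_3-\xi_4},\tag{S9}$$

summed per unit area over subbands and in-plane momenta, subject to momentum conservation. Let $\Sigma_i(k)$ be its first functional derivative with respect to the occupations. Let $f_{ij}$ be the second derivative on the Fermi circles, summed over the spin of the second atom.

Differentiating with respect to the pairs (1,2) and (3,4) produces $-P$. The pairs (1,4) and (2,3) produce $X$, and the equal-spin pair (1,3) produces another $X$. Thus

$$f_{ij}=g^2N_0\sum_{\alpha\beta}I_{ij\alpha\beta}^2\big[2X_{\alpha\beta}(q_-)-P_{\alpha\beta}(q_+)\big].$$

With primes on $\mathcal E_2$ and $W$ denoting derivatives with respect to their energy argument, we have $\mathcal E_2'=2N_0\sum_i\Sigma_i(k_i)$ and

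$$\mathcal E_2''=2N_0\sum_i\Big[\frac{\partial_k\Sigma_i}{k_i}+N_0\sum_j\langle f_{ij}\rangle\Big].$$

We eliminate the slope by Landau's boost argument. The renormalized $\mathcal E_2$ is unchanged when all in-plane momenta are shifted equally, which gives $\partial_k\Sigma_i=-N_0\sum_jk_j\langle f_{ij}\cos\theta\rangle$. Therefore $W_2''=H-K$, where

$$K=\frac1M\sum_{ij\alpha\beta}I_{ij\alpha\beta}^2\Big\langle\Big(1-\frac{k_j}{k_i}\cos\theta\Big)\big[2X_{\alpha\beta}(q_-)-P_{\alpha\beta}(q_+)\big]\Big\rangle.\tag{S10}$$

Equating the density to $2N_0\sum_jE_j$ gives $E_F=\mu+W'(\mu)$. Since $W_1''=\bar O$ is constant, expanding this relation and its derivative yields

$$xE_F=uW_1'+u^2(W_2'-\bar OW_1'),\qquad y=u\bar O+u^2(H-K-\bar O^2),\tag{S11}$$

up to terms $o(u^2)$.

Any expansion $y=y_1u+y_2u^2+o(u^2)$ implies $1/u=y_1/y+y_2/y_1+o(1)$, and likewise for $x$. Substituting into Eq. (S7) gives Eqs. (2) and (3), with

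$$\ln A_\kappa=G+\frac{K+\bar O^2-H}{\bar O\,O_*},\qquad \ln A_\mu=G+\frac{\bar O-W_2'/W_1'}{O_*}.\tag{S12}$$

In each expression, $G$ contains the divergence $C\tau^{-1/2}/O_*$ and the second term contains its negative. Both prefactors are therefore independent of the regulator.

### Bounds on the exponents

The mean row sum $\bar O$ is the Rayleigh quotient of the symmetric matrix $O$ on the constant vector. Hence $B_\kappa=\bar O/O_*\le1$. Equality requires the constant vector to be an eigenvector, which means equal row sums. This is also sufficient, because a positive eigenvector of a positive matrix belongs to its largest eigenvalue.

Furthermore,

$$B_\kappa-B_\mu=\frac{\sum_{ij}O_{ij}\varepsilon_j}{MO_*E_F},$$

which vanishes for $M=1$ and is positive otherwise. This proves Eq. (4) and its equality cases.

Equal row sums give $B_\mu=1-\bar\varepsilon/E_F$. For a harmonic trap with $M=2$, the overlaps are $O_{01}=O_{00}/2$ and $O_{11}=3O_{00}/4$. Then $O_*=(7+\sqrt{17})O_{00}/8$ and $\bar O=11O_{00}/8$, which gives the entries in Table 1.

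### Influence of the empty subbands

For $M=1$ we choose units with $k_F=1$ and define

$$w_{\alpha\beta}=\frac{I_{00\alpha\beta}^2}{O_{00}^2},\qquad \nu_{\alpha\beta}=\frac{2E_F}{\varepsilon_\alpha+\varepsilon_\beta}.$$

The orbital deformation contributes $2\sum_{\alpha\ge1}w_{0\alpha}\nu_{0\alpha}$ to $G$, while $H/O_{00}^2=1+3\sum_{\alpha\ge1}w_{0\alpha}\nu_{0\alpha}$. Equation (S12) becomes

$$\ln A_\kappa=\sum_{\alpha\beta}w_{\alpha\beta}\Big\langle\tilde P_{\alpha\beta}+(1-2\cos\theta)X_{\alpha\beta}(q_-)-(1-\cos\theta)P_{\alpha\beta}(q_+)\Big\rangle-\sum_{\alpha\ge1}w_{0\alpha}\nu_{0\alpha}.\tag{S13}$$

At high energy the average is $O(\nu_{\alpha\beta})$ uniformly in $\tau$. The sum of $w_{\alpha\beta}\nu_{\alpha\beta}$ converges by the heat-kernel estimate above, so we can remove the regulator term by term. There are three types of terms.

*Both atoms in the lowest subband.* Equations (S3) and (S4) give $X=1$, $P=\ln(2\Lambda/q_+)$ and $\tilde P=\ln2\Lambda$. Since $\ln q_+=\cos\theta-\frac12\cos2\theta+\dots$, the average equals $1/2$.

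*Both atoms in empty subbands.* Here $X=0$ and

$$P=\tfrac12\ln\frac{\nu\Lambda^2}{1-\nu\sin^2(\theta/2)},$$

and $\tilde P$ is its value at $\theta=\pi$. With $r=\sqrt{1-\nu}$ and $t=(1-r)/(1+r)$, we have $1-\nu\sin^2(\theta/2)=\frac14(1+r)^2|1+te^{i\theta}|^2$. The Fourier series of the logarithm then gives

$$F_2(\nu)=\ln\frac{1+r}{2r}-\frac{1-r}{2(1+r)}.\tag{S14}$$

*One atom in an empty subband.* Set $b=1/\nu$, $h=q^2/2$ and $Q=\sqrt{(b+h)^2-2h}$, which is real because $b>1/2$. Equation (S3) gives $X=1/(b+h+Q)$ and $P=\frac12\ln[2\Lambda^2/(b+Q)]$. We add the two orderings of the atoms, substitute $\theta\to\pi-\theta$ in the pair term, and include the last term of Eq. (S13). With $h=1-\cos\theta$, this gives

$$F_1(\nu)=\Big\langle\frac{2(2h-1)}{b+h+Q}+(2-h)\ln\frac{b+Q}{2b}\Big\rangle-\nu.\tag{S15}$$

For any trap with one occupied subband, we thus have

$$\ln A_\kappa=\frac12+\sum_{\alpha,\beta\ge1}w_{\alpha\beta}F_2(\nu_{\alpha\beta})+\sum_{\alpha\ge1}w_{0\alpha}F_1(\nu_{0\alpha}).\tag{S16}$$

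The small-$\nu$ limit provides a check. The difference $F_1-2F_2$ contains the screening, blocking and deformation effects, all of which involve a third atom. Three spin-1/2 fermions cannot meet at one point, so its linear term must vanish. Indeed, $F_2=\nu/8+O(\nu^2)$ and $F_1=\nu/4+O(\nu^2)$.

In a harmonic trap, separating center-of-mass and relative motion gives $w_{\alpha\beta}=16^{-j}\binom{2j}{j}\binom{2j}{\alpha}$ for $\alpha+\beta=2j$, and zero for odd $\alpha+\beta$. With $\nu_{\alpha\beta}=\eta/j$, Eq. (S16) becomes Eq. (8).

The numbers in Table 1 were evaluated by hand. We summed the tail of the series using $\sum_{j\ge1}4^{-j}\binom{2j}{j}/j=2\ln2$ and the Taylor expansion of $F_2$. The trapezoidal rule with step $\pi/4$ gives $F_1(0.5)=-0.172$ and $F_1(0.92)=-0.508$. The three contributions to Eq. (S16) are $0.5+0.084-0.022$ for $\eta=0.5$ and $0.5+0.253-0.067$ for $\eta=0.92$.

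### Two- and three-dimensional limits

A strictly 2D gas has only the first type of term, so $A_\kappa=\sqrt e$. With $\lambda=uO_{00}$, we find

$$G=\ln\frac{2\Lambda}{k_F}-1,\qquad y=\lambda-\lambda^2\Big(\frac32-\ln\frac{2\Lambda}{k_F}\Big).$$

Integrating $d(xE_F)/dE_F=y$ order by order replaces $3/2$ with $1$ in the expansion of $x$, so $A_\mu=1$.

The two-body binding energy $1/a_{\rm 2D}^2$ is fixed by $\ell\equiv\ln(k_Fa_{\rm 2D})=1/\lambda-\ln(\Lambda/k_F)$. In terms of $\ell$, these results read $\Delta\simeq2E_Fe^{-\ell-1}$ and $x=1/\ell-(1-\ln2)/\ell^2$, in agreement with Refs. [5,14].

For a homogeneous 3D gas, we use transverse plane waves and pair opposite momenta. The matrix $O$ is constant, $D=0$ and $H=\bar O^2$. Subband sums become integrals, and rotational invariance turns the weight in Eq. (S10) into $1-\cos\theta$, where $\theta$ is now the angle on the Fermi sphere. Normalizing the bubbles to the 3D density of states gives

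$$\ln A_\kappa=\tilde P-\langle X\rangle+K_3,\qquad K_3=\big\langle(1-\cos\theta)(2X-P)\big\rangle.\tag{S17}$$

With $\zeta=\sin(\theta/2)$ and $J=\ln[(1+\zeta)/(1-\zeta)]$, the renormalized bubbles are the standard functions [4,13]

$$X=\frac12+\frac{1-\zeta^2}{4\zeta}J,\qquad P=\frac{\zeta J}{2}-1,\qquad \tilde P=\ln\frac{8}{e^2}.$$

The angular measure is $2\zeta\,d\zeta$, and $\int_0^1\zeta^{2n}J\,d\zeta=(2\ln2+\sum_{l=1}^n1/l)/(2n+1)$. Therefore

$$\langle X\rangle=\frac{1+2\ln2}{3},\qquad \langle2\zeta^2X\rangle=\frac{8+4\ln2}{15},\qquad \langle2\zeta^2P\rangle=\frac{4\ln2-2}{5}.$$

This gives $K_3=(22-4\ln2)/15$ and $\ln A_\kappa=(31\ln2-13)/15$.

Finally, $y=\lambda-K_3\lambda^2$ with $\lambda=2k_F|a|/\pi\propto\sqrt{E_F}$. Integration gives $x=\frac23\lambda-\frac12K_3\lambda^2$, so that $B_\mu=2/3$ and

$$\ln A_\mu=\ln A_\kappa-\frac{K_3}{4}=\frac{64\ln2-37}{30}.$$

The factor $e^{-\langle X\rangle}=(4e)^{-1/3}$ reproduces the GMB suppression [4], and the expansion of $x$ reproduces the Huang–Yang equation of state [13].
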